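\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SE}{\mathrm{SE}(2)}
\newcommand{\q}{\mathfrak q}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\title{On repeated triangles, few distances,\\ and the problem of Erd\H{o}s and Davies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an $n$-point set in the plane with $D(P)$ distinct distances. We prove that if $D(P)$ is nearly linear and $P$ determines at most $n^{25/9-\delta}$ distinct triangles, then $P$ has a polynomially large subset with a small difference set, either in the plane or along a circle. Consequently, an isosceles-free set $P\subset\Z^2$ with coordinates at most $2^{n^{1/4}}$ satisfies $D(P)\ge n\exp(c(\log n)^{1/9})$. This proves the Erd\H{o}s--Davies conjecture for such sets, with a bound of the same shape as Behrend's example. For arbitrary real sets, the conjecture is reduced to a statement about triangles, but it is not settled.

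The method also gives a result for all planar sets. If $D(P)=O(n/\sqrt{\log n})$, then some line or circle contains $\exp((\log n)^{1/2-o(1)})$ points of $P$. To the best of our knowledge, the previous bound was of order $\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Erd\H{o}s and Davies~\cite{Erdos1973} asked whether $n$ points in the plane that span no isosceles triangle, degenerate or not, must determine a superlinear number of distances. This is Problem~657 in~\cite{Bloom}. The trivial lower bound is $n-1$, and Pham and Shen~\cite{PS} recently raised it to $(1+c)n$. Behrend's construction~\cite{Behrend} gives examples with $n\exp(C\sqrt{\log n})$ distances. Superlinear bounds are known for collinear sets, by work of Dumitrescu~\cite{Dumitrescu} and Ruzsa~\cite{Ruzsa}. Recent papers~\cite{CMPSY,LPZ} bound the size of isosceles-free subsets of particular grids, but these bounds do not control the number of distances of a sparse subset.

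Erd\H{o}s asked the same question for sets with no three points on a line and no four on a circle; see Problem~98 in~\cite{Bloom}. Here too there are examples with $n\exp(C\sqrt{\log n})$ distances~\cite{EFPR}.

Both questions are instances of the problem of describing the sets with few distances. A set is \emph{near-optimal} if it has $O(n/\sqrt{\log n})$ distances, as the square grid does. Erd\H{o}s~\cite{Erdos1986} suggested that near-optimal sets have lattice structure, and asked as a first step whether they contain $n^\varepsilon$ collinear points. An argument of Szemer\'edi~\cite{Erdos1975} gives $\gg\sqrt{\log n}$ collinear points, and a refinement gives $\gg\log n$; see~\cite{Sheffer,MP}. Lund, Sheffer, and de Zeeuw~\cite{LSdZ} showed that either some line or circle contains polynomially many points, or many lines contain $\gg\sqrt{\log n}$ points. Mansfield and Passant~\cite{MP} found a polynomially rich line or circle under a different hypothesis, namely that there are only $O(n^2)$ distinct triangles.

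In this paper, we show that a set with few distances already has additive structure when it has fewer than about $n^{25/9}$ triangles. We then verify hypotheses of this kind in two situations, one arithmetic and one that makes no assumption on the coordinates.

We first fix notation. Throughout, $P\subset\R^2$ has $n$ points, and $n$ exceeds a suitable absolute constant. Let $D=D(P)$ be the number of distinct positive distances. Let $T(P)$ be the number of triples $(|p-q|,|q-r|,|r-p|)$ with $p,q,r\in P$ distinct, so that $T(P)\le\min\{n^3,D^3\}$. The \emph{additive energy} $E_+(P)$ counts the solutions of $p+q=r+s$ in $P$. Let $\ell(P)$ be the largest number of points of $P$ on a line, and let $\ell^*(P)$ be the largest number on a line or a circle. Put
\[
 R=\Bigl(1+\frac Dn\Bigr)\log n .
\]
As in~\cite{PS}, a set is \emph{proper} if every three of its points determine three distinct distances. It is in \emph{general position} if no three points are collinear and no four are concyclic.

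A finite set $Q\subset\R^2$ is \emph{$J$-structured} if either $|Q-Q|\le J|Q|$, or $Q$ lies on a circle and its set of angles $\Theta\subset\R/2\pi\Z$ about the center satisfies $|\Theta-\Theta|\le J|\Theta|$. The positive constants $c,C$, and those implicit in $O$ and $\ll$, are absolute unless a dependence is indicated. They may change from line to line.

Our first theorem concerns the two superlinearity questions.

\begin{theorem}\label{th:ED}
Fix $\delta>0$ and a number field $F\subset\R$. Let $P$ be proper or in general position, and suppose that at least one of the following holds.
\begin{enumerate}
\item $T(P)\le n^{25/9-\delta}$.
\item The squared distances of $P$ are algebraic integers in $F$, and all their conjugates have modulus at most $\exp(2n^{1/4})$.
\item $E_+(P)\ge n^{3-1/20}$.
\end{enumerate}
Then, for $n\ge n_0(\delta,F)$,
\[
 D(P)\ge n\exp\bigl(c_\delta(\log n)^{1/9}\bigr).
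\]
\end{theorem}

\begin{corollary}\label{cor:lattice}
For all large $n$, the minimum of $D(P)$ over the proper $n$-point sets $P\subset\Z^2$ with coordinates of modulus at most $2^{n^{1/4}}$ lies between $n\exp(c(\log n)^{1/9})$ and $n\exp(C\sqrt{\log n})$.
\end{corollary}

The exponent $1/9$ comes only from the bound for progression-free sets of Kelley and Meka~\cite{KM}, as improved by Bloom and Sisask~\cite{BS}. Raghavan's recent bound~\cite{Raghavan} replaces it by any exponent below $1/6$. Theorem~\ref{th:ED} does not cover every proper set, so it does not settle the Erd\H{o}s--Davies conjecture in full. What remains is described in Section~\ref{sec:question}.

Our second theorem holds for every planar set. It shows that, up to powers of $\log\log n$, the logarithm in the bound $D(P)\gg n/\log n$ of Guth and Katz~\cite{GK} can be replaced by $\log\ell^*(P)$.

\begin{theorem}\label{th:rich}
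Every $n$-point set $P\subset\R^2$ satisfies
\[
 D(P)\gg\frac{n}{(\log\log n)^6\,\log\bigl(\ell^*(P)\log n\bigr)}.
\]
\end{theorem}

\begin{corollary}\label{cor:near-optimal}
If $D(P)\le An/\sqrt{\log n}$ and $n\ge n_0(A)$, then some line or circle contains at least
\[
 \exp\Bigl(\frac{c\sqrt{\log n}}{A(\log\log n)^6}\Bigr)
\]
points of $P$.
\end{corollary}

Thus, the number of points on a line or circle is essentially exponential in $n/D$, whereas the earlier bounds were linear and quadratic in $n/D$. The mechanism behind both theorems is expressed by the following structure theorem.

\begin{theorem}\label{th:structure}
Every $n$-point set $P\subset\R^2$ contains an $R^C$-structured subset $Q$ with
\[
 |Q|\ge\frac{n^3}{R^C\,T(P)\,\min\{\ell(P),n^{2/9}\}}.
\]
\end{theorem}

The proofs have three ingredients, Propositions~\ref{prop:copies}, \ref{prop:structure}, and~\ref{prop:triangles}. The central observation is simple. Suppose that a tuple $X$ of points of $P$ has many congruent copies in $P$. Move $P$ so that each copy in turn lands on $X$. All points of all the moved sets then have their distances to $X$ in the distance set of $P$. For a typical quadruple $X$, there are only $R^{O(1)}n$ points of the plane with this property. Hence, the moved sets overlap heavily, and $P$ has many approximate symmetries.

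The passage from approximate symmetries to an abelian subgroup follows Elekes~\cite{Elekes} and Mansfield and Passant~\cite{MP}. It uses the energy bound of Petridis, Roche-Newton, Rudnev, and Warren~\cite{PRRW}. In~\cite{MP} there are $\gg n$ symmetries, which is the maximum possible order. The new point here is that any number of symmetries can be used, with a loss of only $R^{O(1)}$. The small loss matters, since known bounds for progression-free sets cannot absorb a power of $n$.

\paragraph{Organization.}
Section~\ref{sec:main} deduces the theorems and corollaries from the three propositions. Subsection~\ref{sec:incidences} contains the incidence estimates. Subsections~\ref{sec:copies} and~\ref{sec:symmetry} prove the first two propositions, and Subsections~\ref{sec:sublinear} and~\ref{sec:sieve} prove the third. Section~\ref{sec:examples} gives sharpness examples, and Section~\ref{sec:question} states an open question.

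\section{Proofs of the theorems from three propositions}\label{sec:main}

Let $\SE$ be the group of direct isometries of the plane. A \emph{match} of $g\in\SE$ is a point of $P\cap gP$. For $G\subset\SE$, write $GP=\bigcup_{g\in G}gP$.

All pairs, triples, and quadruples of points below are ordered, and their entries are distinct unless stated otherwise. For such a tuple $X$ in $P$, let
\[
 G(X)=\{g\in\SE:X\subset gP\},\qquad m(X)=|G(X)|.
\]
The map $g\mapsto g^{-1}X$ is a bijection from $G(X)$ onto the set of tuples in $P$ that are directly congruent to $X$. We call $m(X)$ the \emph{multiplicity} of $X$. Set
\[
 L_0=\min\{\ell(P),n^{2/9}\}.
\]

The first ingredient produces many congruent copies of $P$ with a small union.

\begin{proposition}\label{prop:copies}
\begin{enumerate}
\item Suppose that at least $n^3/8$ triples in $P$ have multiplicity at least $M$. Then there is a nonempty finite set $G\subset\SE$ with
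\[
 |G|\ge\frac{M}{L_0R^6},\qquad |GP|\le R^6n.
\]
\item If every element of $G\subset\SE$ has at least $\varepsilon n\ge2$ matches, then $|GP|\ll R^4\varepsilon^{-4}n$.
\end{enumerate}
\end{proposition}

The second ingredient turns a small union into additive structure.

\begin{proposition}\label{prop:structure}
Let $G\subset\SE$ be finite and nonempty, with $|GP|\le Ln$. Then $P$ contains an $R^C$-structured subset with at least $|G|/(L^4R^C)$ points.
\end{proposition}

The third ingredient supplies repeated triangles.

\begin{proposition}\label{prop:triangles}
\begin{enumerate}
\item There is $c>0$ such that, if $D\le cn$, then at least $n^3/8$ triples in $P$ have multiplicity at least $c\exp(cn/D)/\ell(P)$.
\item If $P$ satisfies condition \textup{(ii)} of Theorem~\ref{th:ED} and $n\ge n_0(F)$, then $T(P)\ll_F R^3n^{11/4}$.
\end{enumerate}
\end{proposition}

We also use two results from additive combinatorics. The first combines Ruzsa's inequality~\cite{Ruzsa} with~\cite{BS}. The second is a consequence of Sanders's theorem~\cite[Theorem~1.1]{Sanders}.

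\begin{theorem}\label{lit:additive}
Let $A$ be a nonempty finite subset of a torsion-free abelian group, and suppose that $|A-A|\le J|A|$, where $J\ge2$.
\begin{enumerate}
\item If $A$ has no nontrivial three-term progression, then $\log|A|\ll(\log J)^9$.
\item The set $2A-2A$ contains a proper generalized arithmetic progression of dimension $O((\log J)^6)$ and size at least $|A|\exp(-O((\log J)^7))$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:structured}
Let $Q\subset P$ be nonempty and $J$-structured, where $J\ge2$. Then
\[
 \log|Q|\ll(\log J)^6\log\bigl(\ell^*(P)J\bigr).
\]
If $P$ is proper or in general position, then $\log|Q|\ll(\log J)^9$.
\end{lemma}

\begin{proof}
Suppose first that $|Q-Q|\le J|Q|$. Let $W\subset2Q-2Q$ be the progression given by Theorem~\ref{lit:additive}(ii), and let $d$ be its dimension. Its longest side is an arithmetic progression $U\subset W$ with $|W|\le|U|^d$. The Pl\"unnecke--Ruzsa inequality~\cite{TV} gives
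\[
 |Q+U|\le|3Q-2Q|\le J^5|Q|.
\]
Hence, some point has at least $|U|/J^5$ representations $q+u$. The points $q$ that occur are collinear, so $|U|\le J^5\ell(P)$. This proves the first bound. A three-term progression is both collinear and isosceles, so the second bound follows from Theorem~\ref{lit:additive}(i).

Now suppose that $Q$ lies on a circle and $|\Theta-\Theta|\le J|\Theta|$. Then $|Q|\le\ell^*(P)$, which gives the first bound, and also the second for sets in general position. Let $P$ be proper. Some arc of length $\pi/2$ contains at least a quarter of $\Theta$. Lift these angles to a set $A$ in a real interval of that length. Then $|A-A|\le4J|A|$, and a three-term progression in $A$ would give an isosceles triangle. Theorem~\ref{lit:additive}(i) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Each triple of side lengths corresponds to at most two direct congruence classes. Put $M=n^3/(8T(P))$. At most $2T(P)M=n^3/4$ triples have multiplicity less than $M$, so at least $n^3/8$ have multiplicity at least $M$. Apply Proposition~\ref{prop:copies}(i), and then Proposition~\ref{prop:structure} with $L=R^6$.
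\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ED}]
Put $\delta'=\min\{\delta,1/40\}$. We claim that $P$ has an $R^C$-structured subset $Q$ with $|Q|\ge n^{\delta'}/R^C$.

Under (i), this is Theorem~\ref{th:structure}, since $3-2/9=25/9$. Under (ii), it follows from the same theorem and Proposition~\ref{prop:triangles}(ii), since $25/9-11/4=1/36$.

Under (iii), let $G$ be the set of translations with at least $n^{19/20}/2$ matches. The remaining translations contribute at most $n^{59/20}/2$ to $E_+(P)$, and each member of $G$ contributes at most $n^2$. Thus, $|G|\ge n^{19/20}/2$. Proposition~\ref{prop:copies}(ii) gives $|GP|\le Ln$ with $L\ll R^4n^{1/5}$. Proposition~\ref{prop:structure} then gives $|Q|\ge n^{3/20}/R^C$. This proves the claim.

By Lemma~\ref{lem:structured}, $\delta'\log n\ll(\log R)^9$. Since $D/n=R/\log n-1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
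The squared distances are integers not exceeding $8\cdot4^{n^{1/4}}$, so Theorem~\ref{th:ED}(ii) applies with $F=\mathbb Q$. The upper bound is Lemma~\ref{lem:behrend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rich} and Corollary~\ref{cor:near-optimal}]
We may assume that $D\le cn$, with $c\le1$ as in Proposition~\ref{prop:triangles}(i). Then $R\le2\log n$. Propositions~\ref{prop:triangles}(i), \ref{prop:copies}(i), and~\ref{prop:structure}, applied in this order, give an $R^C$-structured set $Q\subset P$ with
\[
 |Q|\ge\frac{\exp(cn/D)}{\ell(P)^2R^C}.
\]
Taking logarithms and using Lemma~\ref{lem:structured}, we obtain
\[
 \frac nD\ll(\log\log n)^6\log\bigl(\ell^*(P)\log n\bigr).
\]
This is the theorem. The corollary follows on substituting $n/D\ge\sqrt{\log n}/A$.
\end{proof}

\section{Proofs of the three propositions}\label{sec:proofs}

Let $\mathcal D$ be the set of squared distances of $P$, including zero. For a point $z\in\R^2$ and a tuple $X$ in $P$, define
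\[
 k(z)=|\{p\in P:|z-p|^2\in\mathcal D\}|,\qquad Z_k=\{z\in\R^2:k(z)\ge k\},
\]
\[
 Z(X)=\{z\in\R^2:|z-x|^2\in\mathcal D\text{ for every }x\in X\}.
\]
The sets $Z(X)$, and the sets $Z_k$ with $k\ge2$, are finite. Both $m(X)$ and $|Z(X)|$ depend only on the direct congruence class of $X$.

All squared distances within a copy $gP$ belong to $\mathcal D$. Hence,
\begin{equation}\label{eq:contain}
 gP\subset Z(X)\quad\text{if }g\in G(X),\qquad
 gP\subset Z_k\quad\text{if $g$ has at least $k$ matches}.
\end{equation}
Moreover, if $g\in G(X)$ and $q\in P\setminus g^{-1}X$, then left multiplication by $g$ gives
\begin{equation}\label{eq:extend}
 m(g^{-1}X,q)=|\{h\in G(X):gq\in hP\}|.
\end{equation}

\subsection{Points with many prescribed distances}\label{sec:incidences}

We need the following incidence theorems. Parts (i) and (ii) are due to Guth and Katz~\cite{GK}. Part (iii) is the circle bound of~\cite{AS,ANPPSS}, in the form given by Marcus and Tardos~\cite{MT}. Part (iv) is a case of Sz\'ekely's bound~\cite{Szekely}.

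\begin{theorem}\label{lit:incidence}
\begin{enumerate}
\item Consider at most $B^2$ lines in $\R^3$, with at most $B$ in any plane or regulus. For $2\le r\le B$, there are $O(B^3/r^2)$ points on at least $r$ of the lines.
\item For $k\ge2$, there are $O(n^3/k^2)$ direct isometries with at least $k$ matches.
\item The number of incidences between $s$ points and $N$ circles is
\[
 O\bigl(s^{2/3}N^{2/3}+s^{6/11}N^{9/11}(\log 2s)^{2/11}+s+N\bigr).
\]
\item If any two of the points lie on at most $\ell$ of the circles, then the number of incidences is $O(\ell^{1/3}s^{2/3}N^{2/3}+\ell s+N)$.
\end{enumerate}
\end{theorem}

The first estimate in the next lemma is a variant of Mathialagan's bipartite form~\cite{Mathialagan} of the Guth--Katz argument. We include a proof because we make no assumption about points on lines or circles.

\begin{lemma}\label{lem:rich-points}
For $2\le k\le n$,
\begin{align}
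 |Z_k|&\ll R^4n^5/k^4,\label{eq:Z-GK}\\
 |Z_k|&\ll R^2\bigl(n^4/k^3+n^{18/5}/k^{11/5}\bigr),\label{eq:Z-circles}\\
 |Z_k|&\ll \ell(P)(1+D/n)^2\,n^4/k^3.\label{eq:Z-lines}
\end{align}
\end{lemma}

\begin{proof}
Each right-hand side is at least $n$. It therefore suffices to bound $s=|Z|$, where $Z=Z_k\setminus P$, and we may assume that $s>n$. Consider the $N=nD$ circles centered at the points of $P$ whose radii are the distances of $P$. They have at least $ks$ incidences with $Z$. Two circles meet at most twice, so
\begin{equation}\label{eq:trivial}
 s\ll N^2/k^2.
\end{equation}
In particular, $\log s\ll\log n$.

If $k$ exceeds a large constant, Theorem~\ref{lit:incidence}(iii) gives
\[
 s\ll N^2/k^3+N^{9/5}(\log n)^{2/5}/k^{11/5}+N/k.
\]
Since $k\le n$, this proves \eqref{eq:Z-circles}. For bounded $k$, use \eqref{eq:trivial}.

The centers of the circles through two given points lie on a line, and each center gives at most one such circle. Thus, Theorem~\ref{lit:incidence}(iv) applies with $\ell=\ell(P)$. If $k\ge C\ell$, it gives $s\ll\ell N^2/k^3+N/k$. If $k<C\ell$, then \eqref{eq:trivial} gives $s\ll\ell N^2/k^3$. This proves \eqref{eq:Z-lines}.

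\emph{Removing conics.} To prove \eqref{eq:Z-GK}, put $B=\sqrt{sn}>n$. As long as some curve of degree at most two contains more than $B$ remaining points of $Z$, delete those points. There are at most $s/B$ steps. Each circle meets such a curve in at most four points, unless it coincides with the curve. The deleted points therefore have at most
\begin{equation}\label{eq:deleted}
 s+4Ns/B\le s+4Rn^{5/4}s^{3/4}
\end{equation}
incidences. Let $Z'$ be the remaining set, and let $I'$ be its number of incidences. By the Cauchy--Schwarz inequality, $I'^2\le DE$, where $E$ counts the solutions of
\[
 |p-z|=|p'-z'|,\qquad p,p'\in P,\quad z,z'\in Z'.
\]

\emph{Counting the solutions.} Each solution determines a direct isometry with $p\mapsto z'$ and $z\mapsto p'$. Translations account for at most $n^2s\le B^3$ solutions. For rotations we use the coordinates of~\cite{ES,GK}. A rotation is recorded by its center and the cotangent $\tau$ of half its angle. Identifying $\R^2$ with $\mathbb C$, the rotations taking $x$ to $y$ form the line
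\[
 \lambda_{x,y}=\Bigl\{\Bigl(\frac{x+y}2+\frac{i\tau(y-x)}2,\ \tau\Bigr):\tau\in\R\Bigr\}.
\]
Consider the at most $2B^2$ lines with $(x,y)\in(P\times Z')\cup(Z'\times P)$. Each remaining solution is determined by a pair of distinct intersecting lines $\lambda_{p,z'}$, $\lambda_{z,p'}$. Two lines with the same $x$, or with the same $y$, are skew. Hence, each point and each plane is incident to at most $2n$ of our lines.

For reguli we argue as in~\cite{PS}. The Pl\"ucker coordinates of the lines in a ruling are quadratic forms in the ruling parameter. The coordinates of $x$ and $y$ are ratios of linear forms in the Pl\"ucker coordinates of $\lambda_{x,y}$, with a common denominator. Along a ruling that contains one of our lines, at least one of $x,y$ is nonconstant. That endpoint moves on a curve of degree at most two and takes each value at most twice. The curve contains at most $B$ points of $P$ and at most $B$ points of $Z'$. Thus, a ruling contains at most $4B$ of our lines, and a regulus contains at most $8B$.

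Apply Theorem~\ref{lit:incidence}(i) with $8B$ in place of $B$, and sum over dyadic values $r\le2n$. We obtain $E\ll B^3\log n$, so $I'\ll R^{1/2}n^{5/4}s^{3/4}$. Together with \eqref{eq:deleted}, this gives
\[
 (k-1)s\ll Rn^{5/4}s^{3/4},
\]
which proves \eqref{eq:Z-GK}.
\end{proof}

\begin{lemma}\label{lem:averages}
Summing over all quadruples $Y$ and all triples $X$ in $P$, we have
\[
 \sum_Y|Z(Y)|\ll R^5n^5,\qquad \sum_X|Z(X)|\ll R^5L_0n^4.
\]
\end{lemma}

\begin{proof}
For $j=3,4$, the sum over $j$-tuples is at most $\sum_{z\in Z_2}k(z)^j$. This is $O(\sum_kk^j|Z_k|)$, where $k$ runs over the powers of two in $[2,n]$. The first estimate now follows from \eqref{eq:Z-GK}.

For the second, \eqref{eq:Z-lines} gives $k^3|Z_k|\ll R^2\ell(P)n^4$. Using \eqref{eq:Z-circles} for $k\le n^{7/9}$ and \eqref{eq:Z-GK} for $k>n^{7/9}$ gives $k^3|Z_k|\ll R^4n^{4+2/9}$. There are $O(\log n)$ values of $k$.
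\end{proof}

We will use the first estimate in the following form. Since $n$ is large and $R\ge\log n$,
\begin{equation}\label{eq:good-quadruple}
 \text{any $n^4/40$ quadruples in $P$ include one with }|Z(Y)|\le R^6n.
\end{equation}

\subsection{Copies with a small union}\label{sec:copies}

\begin{proof}[Proof of Proposition~\ref{prop:copies}]
Part (ii) follows at once from \eqref{eq:contain} and \eqref{eq:Z-GK}.

For part (i), Lemma~\ref{lem:averages} shows that at most $n^3/16$ triples have $|Z(X)|>CR^5L_0n$, if $C$ is large enough. Hence, at least $n^3/16$ triples satisfy
\[
 m(X)\ge M,\qquad |Z(X)|\le CR^5L_0n.
\]
These triples form a union of direct congruence classes. Fix one class and a representative $X$, and put
\[
 w(z)=|\{h\in G(X):z\in hP\}|.
\]
The function $w$ has total mass $m(X)n$. By \eqref{eq:contain}, it is supported on $Z(X)$. Therefore, at least half of the pairs $(g,q)\in G(X)\times P$ satisfy
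\[
 w(gq)\ge\frac{m(X)n}{2|Z(X)|}\ge\frac M{L_0R^6}.
\]
As $g$ ranges over $G(X)$, the triple $g^{-1}X$ ranges over the class of $X$. By \eqref{eq:extend}, $w(gq)$ is the multiplicity of the quadruple $(g^{-1}X,q)$, provided that $q\notin g^{-1}X$.

Summing over the classes, we find at least $n^4/32-3n^3\ge n^4/40$ quadruples of multiplicity at least $M/(L_0R^6)$. Choose one of them, $Y$, as in \eqref{eq:good-quadruple}, and set $G=G(Y)$. Then $GP\subset Z(Y)$, and $G$ has the required properties.
\end{proof}

\subsection{Approximate symmetries}\label{sec:symmetry}

For a finite set $A$ in a group, let $E(A)$ count the solutions of $g^{-1}h=u^{-1}v$ in $A$. We regard the affine map $z\mapsto az+b$ of $\mathbb C$ as the point $(a,b)\in\mathbb C^2$. The following is~\cite[Theorem~2.1]{PRRW}.

\begin{theorem}\label{lit:affine}
Let $A$ be a finite set of invertible affine maps of $\mathbb C$, with at most $V$ elements on any complex line in $\mathbb C^2$. Then $E(A)\ll V^{1/2}|A|^{5/2}+V|A|^2$.
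\end{theorem}

We also need a standard consequence of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:overlap}
Let $A_1,\ldots,A_t$ be subsets of a set of size at most $un$, with $\alpha n\le|A_i|\le n$ for every $i$. Put $\gamma=\alpha^2/(2u)$. Then at least $\gamma t^2$ ordered pairs $(i,j)$ satisfy $|A_i\cap A_j|\ge\gamma n$.
\end{lemma}

\begin{proof}
We have $\sum_{i,j}|A_i\cap A_j|\ge(\alpha nt)^2/(un)=2\gamma nt^2$. The pairs with intersection smaller than $\gamma n$ contribute at most $\gamma nt^2$, and each other pair contributes at most $n$.
\end{proof}

Set $\varepsilon=R^{-7}$, and define
\[
 S=\{g\in\SE:|P\cap gP|\ge\varepsilon n\},\qquad
 S'=\{g\in\SE:|P\cap gP|\ge\varepsilon^2n/2\}.
\]
The next lemma bounds every family of copies with a small union in terms of the single set $S$. Its exponents do not depend on the family, and this is what keeps the losses polynomial in $R$.

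\begin{lemma}\label{lem:shrink}
Let $G\subset\SE$ be finite and nonempty, with $|GP|\le Ln$. Then $|G|\le L^4R^7|S|$.
\end{lemma}

\begin{proof}
For $W\in(GP)^4$, with repeated entries allowed, let $w(W)$ be the number of $h\in G$ with $W\subset hP$. This is also the number of pairs $(g,Y)\in G\times P^4$ with $gY=W$. There are at most $L^4n^4$ choices of $W$. Hence, at least half of the pairs $(g,Y)$ satisfy $w(gY)\ge|G|/(2L^4)$.

Fix $g$ for which at least $n^4/2$ choices of $Y$ have this property. At most $6n^3$ of them have repeated entries. For the others, $m(Y)\ge w(gY)$, because $gY\subset hP$ implies $g^{-1}h\in G(Y)$. By \eqref{eq:good-quadruple}, there is a quadruple $Y$ with
\[
 m(Y)\ge\frac{|G|}{2L^4},\qquad |Z(Y)|\le R^6n.
\]
Apply Lemma~\ref{lem:overlap} to the sets $hP\subset Z(Y)$ with $h\in G(Y)$, taking $\alpha=1$ and $u=R^6$. For some $h_0\in G(Y)$, at least $m(Y)/(2R^6)$ elements $h$ satisfy $|h_0P\cap hP|\ge n/(2R^6)$. Each of the isometries $h_0^{-1}h$ belongs to $S$. Thus, $|S|\ge|G|/(4L^4R^6)$, which proves the lemma.
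\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
A direct isometry is determined by the images of two points, so $|G|\le L^2n^2$. If $n\le4R^{14}$, then a single point satisfies the conclusion for a suitable $C$. We may therefore assume that $\varepsilon^2n/2\ge2$, so that $S$ and $S'$ are finite. By Lemma~\ref{lem:shrink}, it suffices to find an $R^C$-structured subset of size at least $|S|/R^C$.

\emph{Large energy.} Proposition~\ref{prop:copies}(ii) gives $|S'P|\le R^{61}n$. Lemma~\ref{lem:shrink}, applied to $S'$, then gives $|S'|\le R^{251}|S|$.

Let $A\subset S$. Apply Lemma~\ref{lem:overlap} to the sets $P\cap gP\subset P$ with $g\in A$, taking $\alpha=\varepsilon$ and $u=1$. At least $\varepsilon^2|A|^2/2$ pairs $(g,h)\in A^2$ have $g^{-1}h\in S'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
 E(A)\ge\frac{\varepsilon^4|A|^4}{4|S'|}\ge\frac{|A|^4}{R^C|S|}\qquad(A\subset S).
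\end{equation}

\emph{An abelian subgroup.} Take $A=S$ in \eqref{eq:energy}. Theorem~\ref{lit:affine} gives a subset $A_1\subset S$ on a complex line, with $|A_1|\ge|S|/R^C$. If the line has the form $a=a_0$, the elements of $A_1$ have the same linear part. Otherwise, it has the form $ao+b=y$ for some $o,y\in\mathbb C$, and the elements of $A_1$ all send $o$ to $y$. Fix $g_0\in A_1$. Then $g_0^{-1}A_1\subset\Gamma$, where $\Gamma$ is either the group of translations or the group of rotations about $o$.

For each $g\in A_1$, at least $\varepsilon n/2$ points $x\in P$ satisfy $gx\in P$, even if $o$ is excluded. Hence, there is one such point $x$, different from $o$ in the rotation case, for which
\[
 A_2=\{g\in A_1:gx\in P\}
\]
has at least $\varepsilon|A_1|/2$ elements. By \eqref{eq:energy}, $E(g_0^{-1}A_2)=E(A_2)\ge|A_2|^3/R^C$. The Balog--Szemer\'edi--Gowers theorem~\cite{TV}, in the abelian group $\Gamma$, gives $H\subset g_0^{-1}A_2$ with
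\[
 |H|\ge|S|/R^C,\qquad |H^{-1}H|\le R^C|H|.
\]

Put $Q=g_0Hx\subset P$. The map $h\mapsto hx$ is injective on $\Gamma$, so $|Q|=|H|$. In the translation case, $Q$ is congruent to the set of translation vectors of $H$. In the rotation case, $Q$ lies on a circle, and its set of angles is a translate of the set of rotation angles of $H$. In both cases, $Q$ is $R^C$-structured. This completes the proof.
\end{proof}

\subsection{Repeated triangles in sets with sublinearly many distances}\label{sec:sublinear}

When $n/D$ is large, isometries with few matches cannot account for all the equal distances. We combine this fact with \eqref{eq:Z-lines}.

\begin{proof}[Proof of Proposition~\ref{prop:triangles}\textup{(i)}]
Write $\ell=\ell(P)$ and $\lambda=n/D$. We may assume that $\lambda$ exceeds a large constant. Two pairs $X,X'$ in $P$ of equal length determine a unique $g\in\SE$ with $gX'=X$. By Theorem~\ref{lit:incidence}(ii) and dyadic summation, there are $O(n^3\log k_0)$ choices of $(X,X')$ for which $g$ has fewer than $k_0$ matches. Choose $k_0=\lceil\exp(c_1\lambda)\rceil$, with $c_1>0$ so small that this number is at most $\lambda n^3/8$.

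Summing \eqref{eq:Z-lines} over $k=k_0,2k_0,4k_0,\ldots$ gives
\[
 \sum_{X\text{ a pair}}|Z(X)\cap Z_{k_0}|\le\sum_{z\in Z_{k_0}}k(z)^2\ll\frac{\ell n^4}{k_0}.
\]
Thus, for a suitable constant $C_1$, all but $n^2/8$ pairs satisfy
\begin{equation}\label{eq:good-pair}
 |Z(X)\cap Z_{k_0}|\le C_1\ell n^2/k_0.
\end{equation}

Put $M=k_0/(C_1\ell)$. Suppose, for a contradiction, that fewer than $n^3/8$ triples have multiplicity at least $M$. Call a pair $X$ \emph{good} if it satisfies \eqref{eq:good-pair} and fewer than $n/2$ points $q$ have $m(X,q)\ge M$. The second condition fails for at most $n^2/4$ pairs. Hence, there are at least $n^2/2$ good pairs.

By the Cauchy--Schwarz inequality, at least $n^4/(4D)=\lambda n^3/4$ choices of good pairs $X,X'$ have equal length. For at least $\lambda n^3/8$ of them, the associated isometry has at least $k_0$ matches. We can therefore fix a good pair $X$ and a set $G\subset G(X)$ with $|G|\ge\lambda n/8$, such that every $g\in G$ has at least $k_0$ matches and $g^{-1}X$ is good.

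For each $g\in G$, at least $n/3$ points $q\in P\setminus g^{-1}X$ satisfy $m(g^{-1}X,q)<M$. This gives at least $\lambda n^2/24$ pairs $(g,q)$. By \eqref{eq:contain}, each point $gq$ lies in $Z(X)\cap Z_{k_0}$. By \eqref{eq:extend}, each point arises from fewer than $M$ of these pairs. Consequently,
\[
 \frac{\lambda n^2}{24}\le M\,|Z(X)\cap Z_{k_0}|\le n^2.
\]
This is impossible for $\lambda>24$, and the assertion follows.
\end{proof}

\subsection{Repeated triangles in arithmetic sets}\label{sec:sieve}

Heron's formula restricts the triples of distances that can form a triangle in $P$. We count the permitted triples by Heath-Brown's square sieve~\cite{HB}. Congruences between distances are controlled as in Gallagher's larger sieve~\cite{Gallagher}. Put
\[
 \Delta(a,b,c)=2(ab+bc+ca)-a^2-b^2-c^2.
\]
In this subsection, $a,b,c$ are variables. The following estimate is a form of the circle bound of Iosevich and Rudnev~\cite{IR}.

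\begin{lemma}\label{lem:character}
Let $q$ be an odd prime, let $\chi$ be the quadratic character of $\F_q$, and let $c\in\F_q^*$. The matrix $\bigl(\chi(\Delta(a,b,c))\bigr)_{a,b\in\F_q}$ has operator norm $O(\sqrt q)$.
\end{lemma}

\begin{proof}
The row $a=0$ and the column $b=0$ each have norm at most $\sqrt q$, so we may restrict to $a,b\ne0$. Let $N(x,y)=xy$ on $\F_q^2$, and join $u$ to $v$ when $N(u-v)=c$. This Cayley graph has degree $q-1$. Its nontrivial eigenvalues are Kloosterman sums, of modulus at most $2\sqrt q$ by Weil's bound.

Suppose that $N(u)=a$. We claim that $u$ has exactly $1+\chi(-\Delta(a,b,c))$ neighbors $v$ with $N(v)=b$. Using the symmetries $(x,y)\mapsto(tx,y/t)$, we may take $u=(1,a)$. Writing $v=(x,b/x)$, the condition becomes
\[
 ax^2-(a+b-c)x+b=0.
\]
Its discriminant is $-\Delta(a,b,c)$, and its roots are nonzero. This proves the claim.

Let $\phi,\psi$ be real unit vectors on $\F_q^*$, extended by zero to $\F_q$. Apply the eigenvalue bound to $\phi\circ N$ and $\psi\circ N$, and divide by $q-1$. We obtain
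\[
 \sum_{a,b}\phi(a)\psi(b)\bigl(1+\chi(-\Delta(a,b,c))\bigr)
 =\frac{(q-1)^2}{q^2}\sum_a\phi(a)\sum_b\psi(b)+O(\sqrt q).
\]
Since $|\sum_a\phi(a)\sum_b\psi(b)|\le q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangles}\textup{(ii)}]
Implicit constants in this proof may depend on $F$. Let $\mathcal D^*=\mathcal D\setminus\{0\}$. A triangle with edge vectors $u,v$ and squared sides $a,b,c$ satisfies $\Delta(a,b,c)=4\det(u,v)^2$. At most $2D^2$ triples in $(\mathcal D^*)^3$ have $\Delta=0$. We may thus assume that some triangle of $P$ has a nonzero value $\Delta_0$.

Inner products of differences of points of $P$ are rational linear combinations of squared distances, so they lie in $F$. The product $\det(u,v)\det(u',v')$ is a determinant of such inner products. It follows that, for every triangle of $P$, the algebraic integer $\Delta_0\Delta(a,b,c)$ is a square in $F$.

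By the bound on conjugates, there is $\beta\ll n^{1/4}$ with the following property. Each nonzero number of the form $c$, $a-b$, or $\Delta_0\Delta(a,b,c)$, with $a,b,c\in\mathcal D^*$, has at most $\beta$ prime ideal divisors.

Put $Y=n^{3/4}$, and let $\mathcal Q$ be the set of prime ideals of $F$ whose norm is a rational prime in $(Y,2Y]$. By Landau's prime ideal theorem,
\[
 \varpi:=|\mathcal Q|\gg Y/\log n,
\]
and so $\varpi\ge4\beta$ for large $n$. Let $\chi_\q$ be the quadratic character modulo $\q$, and let $\mathcal Q_c$ consist of the members of $\mathcal Q$ that do not divide $c$. Every nondegenerate triangle of $P$ satisfies
\[
 \sum_{\q\in\mathcal Q_c}\chi_\q\bigl(\Delta_0\Delta(a,b,c)\bigr)\ge\varpi-2\beta\ge\varpi/2.
\]
Squaring and summing over all of $(\mathcal D^*)^3$ gives
\begin{equation}\label{eq:sieve}
 T(P)\le2D^2+\frac4{\varpi^2}\sum_{c\in\mathcal D^*}\sum_{\q,\q'\in\mathcal Q_c}
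 \Bigl|\sum_{a,b\in\mathcal D^*}(\chi_\q\chi_{\q'})\bigl(\Delta(a,b,c)\bigr)\Bigr|.
\end{equation}

The terms with $\q=\q'$ contribute $O(D^3/\varpi)$. For $\q\ne\q'$, let $N(\q,\q')$ count the pairs $(a,a')\in(\mathcal D^*)^2$, equal or not, that are congruent modulo both ideals. The innermost sum in \eqref{eq:sieve} is the quadratic form of the tensor product of two matrices from Lemma~\ref{lem:character}. It is evaluated at the vector that counts $\mathcal D^*$ in residue classes modulo $\q\q'$, and this vector has squared norm $N(\q,\q')$. The sum is therefore $O(YN(\q,\q'))$. Separating $a=a'$ from $a\ne a'$, we have
\[
 \sum_{\q\ne\q'}N(\q,\q')\le\varpi^2D+\beta^2D^2.
\]
Substitution in \eqref{eq:sieve} gives
\[
 T(P)\ll D^2+\frac{D^3}{\varpi}+YD^2+\frac{Y\beta^2D^3}{\varpi^2}\ll R^3n^{11/4}.
\]
This completes the proof of the proposition.
\end{proof}

\section{Sharpness examples}\label{sec:examples}

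The first lemma shows that the exponent $1/9$ in Theorem~\ref{th:ED} cannot be raised above $1/2$, even when all three conditions hold. The second shows that Theorem~\ref{th:structure} needs both kinds of structured set, and that it must involve the ratio $D/n$.

\begin{lemma}\label{lem:behrend}
For all large $n$, there is a proper $n$-point set $P\subset\{1,\ldots,n^2\}\times\{0\}$ with
\[
 D(P)\le n\exp(C\sqrt{\log n}),\qquad T(P)\le n^{2+o(1)},\qquad E_+(P)\ge n^{3-o(1)}.
\]
\end{lemma}

\begin{proof}
By~\cite{Behrend}, there is a progression-free $n$-element set $A\subset\{1,\ldots,N\}$ with $N\le n\exp(C\sqrt{\log n})$. The set $P=A\times\{0\}$ is proper, and $D(P)\le N$. A triple is determined up to translation by two differences, so $T(P)\le4N^2$. The Cauchy--Schwarz inequality gives $E_+(P)\ge n^4/(2N)$.
\end{proof}

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item A regular $n$-gon and an $n$-term arithmetic progression both have $D(P)\le n$ and $T(P)\ll n^2$. Every subset $Q$ of the polygon has $|Q-Q|\ge|Q|(|Q|-1)/2$, and no three points of the progression lie on a circle.
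\item For $n=2^d$, there is a set $P$ with $\ell(P)=2$ and $T(P)\le n^{\log_27}$ in which every $(\log n)^C$-structured subset has $n^{o(1)}$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a triple is determined up to congruence by two differences of indices. A nonzero vector occurs at most twice as a difference of points on a circle. These facts give the assertions.

For (ii), let $P$ be the set of subset sums of $d$ vectors with algebraically independent coordinates. No three vertices of $\{0,1\}^d$ are collinear, so $\ell(P)=2$. Two equal distances must come from differences that agree up to sign, so $P$ is proper. In each coordinate of the cube, the pair $(q-p,r-p)$ takes one of seven values. Hence, $T(P)\le7^d$. The last assertion follows from Lemma~\ref{lem:structured}.
\end{proof}

\section{An open question on triangles}\label{sec:question}

Theorem~\ref{th:ED} shows that proper sets with $O(n)$ distances, if arbitrarily large ones exist, must determine at least $n^{25/9-o(1)}$ triangles. For sets in general position with $O(n)$ distances, Theorem~\ref{th:structure} and Lemma~\ref{lem:structured} give the stronger requirement
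\[
 T(P)\ge n^3\exp\bigl(-O((\log\log n)^9)\bigr).
\]
Square grids, regular polygons, and Behrend sets all have only $n^{2+o(1)}$ triangles. This suggests the following question. Mansfield and Passant~\cite{MP} asked whether near-optimal sets satisfy the much stronger bound $T(P)\ll n^2$.

\textbf{Question.} Is there $\delta>0$ such that every sufficiently large planar set with $D(P)\le n^{1+\delta}$ satisfies $T(P)\le n^{25/9-\delta}$?

Proposition~\ref{prop:triangles}(ii) gives an affirmative answer for the arithmetic sets considered there. We do not know the answer in general. An affirmative answer would prove the Erd\H{o}s--Davies conjecture and its analogue for sets in general position, each with the lower bound $n\exp(c(\log n)^{1/9})$. It would also show that every near-optimal set has $n^{c/(\log\log n)^6}$ points on a line or circle.

\end{document}
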